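\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\newcommand{\uu}{\mathfrak{u}^{*}}
\newcommand{\su}{\mathfrak{su}^{*}}
\newcommand{\psu}{\mathfrak{psu}^{*}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Classification of inner ideals]{Classification of Inner Ideals of Simple Locally Finite Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

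\begin{abstract}
The inner ideals of a simple locally finite Lie algebra of infinite dimension over its centroid are determined over an arbitrary field of characteristic $0$. In particular, the conjecture of Baranov and Rowley is proved: outside the finitary orthogonal algebras, every proper inner ideal is regular. The same classification is obtained, with no finiteness condition, for the simple Lie rings attached to infinite dimensional involution simple rings of characteristic not $2$. In characteristic $p>7$ it extends to locally nondegenerate simple locally finite Lie algebras over algebraically closed fields, but not to all nondegenerate ones.
\end{abstract}
\maketitle

\section{Introduction}

A subspace $I$ of a Lie algebra $L$ is called an \emph{inner ideal} if $[I,[I,L]]\subseteq I$. In a Lie ring, $I$ is only required to be an additive subgroup. Since the work of Benkart \cite{Be1,Be2}, inner ideals have served as a substitute for the one-sided ideals of associative rings. We show that in simple locally finite Lie algebras of characteristic zero they actually come from one-sided ideals, apart from two explicit families.

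Let $A$ be an associative ring with involution $*$. For a $*$-invariant subgroup $M$ of $A$ put $\uu(M)=\{a\in M\mid a^*=-a\}$, and let $\su(A)=[\uu(A),\uu(A)]$. Following \cite{BR}, we call an additive subgroup $J$ of $\uu(A)$ \emph{regular} if
\[
J^2=0\quad\text{and}\quad \uu(JAJ)\subseteq J.
\]
Equivalently \cite[Proposition 4.11]{BR}, there is a left ideal $\cL$ of $A$ (one can take $\cL=J+AJ$) such that
\begin{equation}\label{sandwich}
\cL\cL^*=0\quad\text{and}\quad \uu(\cL^*\cL)\subseteq J\subseteq\uu(\cL^*\cap\cL).
\end{equation}

The main theorem of Baranov and Rowley \cite{BR} concerns an infinite dimensional simple locally finite Lie algebra $L$ over an algebraically closed field of characteristic zero. It says that proper non-zero inner ideals exist in $L$ exactly when $L$ is diagonal. By \cite{BBZ}, this means that $L\cong\su(A)$ for an involution simple locally finite algebra $A$. The question of what these inner ideals are was left open. It was conjectured in \cite[Conjecture 1.2]{BR} that they are all regular unless $L$ is finitary orthogonal, and this was proved for locally semisimple $L$.

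We first describe the exceptions. Let $V$ be an infinite dimensional space over a field of characteristic not $2$ with a nondegenerate symmetric form $\Phi$. Let $\cF(V,\Phi)$ be the algebra of finite rank operators on $V$ which have an adjoint, with the adjoint involution. We call both $\cF(V,\Phi)$ and $\su(\cF(V,\Phi))$ \emph{finitary orthogonal}. Write $v\wedge w$ for the operator $u\mapsto\Phi(w,u)v-\Phi(v,u)w$. A subspace $v\wedge W$ is called \emph{exceptional} if $v$ is a non-zero isotropic vector and either $W=v^\perp$, or $W$ is a totally isotropic subspace of dimension at least $3$ containing $v$. These are the non-regular inner ideals found in \cite{FGG,BeF}.

\begin{thm}\label{main}
Let $F$ be any field of characteristic zero and let $L$ be a simple locally finite Lie algebra over $F$ which is infinite dimensional over its centroid. Then exactly one of the following holds.

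(1) The subspace $f(\ad x)L$ generates $L$ for every non-zero $x\in L$ and every non-zero $f\in F[t]$. In this case $L$ has no proper non-zero inner ideals.

(2) $L\cong\su(A)$ for an involution simple locally finite $F$-algebra $A$. For any such $A$, the proper inner ideals of $\su(A)$ are precisely its regular subspaces and, if $A$ is finitary orthogonal, the exceptional subspaces.
\end{thm}

\begin{cor}\label{conj}
The conjecture of Baranov and Rowley is true. That is, over an algebraically closed field of characteristic zero, every proper inner ideal of an infinite dimensional simple diagonal locally finite Lie algebra is regular, unless the algebra is finitary orthogonal.
\end{cor}

The classification in part (2) needs neither local finiteness nor characteristic zero. For an involution simple ring $A$ we denote by $C$ the field of those elements of the centroid which commute with $*$, and by $Z$ the set of skew elements of the centre of $A$. Put $\psu(A)=(\su(A)+Z)/Z$.

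\begin{thm}\label{rings}
Let $A$ be an involution simple ring of characteristic not $2$ with $\dim_CA=\infty$. The proper inner ideals of the Lie ring $\psu(A)$ are precisely the following:

(1) the groups $(J+Z)/Z$, where $J$ is a regular subgroup of $\su(A)+Z$;

(2) the exceptional subspaces, if $A$ is finitary orthogonal.

\noindent In (1), the group $J$ is determined by the inner ideal, and $[J,[J,\su(A)]]=\uu(JAJ)$.
\end{thm}

The case $A=B\oplus B^{\mathrm{op}}$ covers the Lie ring $[B,B]$ modulo its centre for a simple ring $B$. There regularity means $J^2=0$ and $JBJ\subseteq J$.

Hennig \cite{Hen} extended the structure theorem of \cite{BBZ} to locally nondegenerate algebras in characteristic $p>7$ (see Section \ref{sec:p} for the definition). With her theorem we obtain the following.

\begin{thm}\label{charp}
Let $F$ be an algebraically closed field of characteristic $p$.

(1) Let $p>7$ and let $L$ be an infinite dimensional, locally nondegenerate, simple locally finite Lie algebra over $F$. Then $L$ has a proper non-zero inner ideal if and only if $L\cong\psu(A)$ for an involution simple locally finite algebra $A$. Its inner ideals are then given by Theorem \ref{rings}.

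(2) For every $p\ge5$ there is an infinite dimensional, nondegenerate, simple locally finite Lie algebra over $F$ which has a proper non-zero inner ideal, but no non-zero abelian one. It is not of the form $\psu(A)$.
\end{thm}

Let us compare Theorem \ref{rings} with earlier work. Simple Artinian rings, and hence the finite dimensional case, were treated in \cite{Be1,BeF}, and finitary algebras in \cite{FGG,BeF}. For general simple rings, Benkart \cite{Be1} showed that proper inner ideals are abelian. Fern\'andez L\'opez \cite{FL} and Brox, Fern\'andez L\'opez and G\'omez Lozano \cite{BFG} reduced the abelian inner ideals of centrally closed prime rings to those with $J^2=0$ and those of the form $v\wedge v^\perp$. These results exclude some small characteristics. Regularity was known for locally semisimple algebras \cite{BR} and for maximal abelian inner ideals of simple rings \cite{BF}. Baranov and Shlaka \cite{BSh} proved it for certain minimal inner ideals of finite dimensional algebras, and showed that in non-simple algebras an inner ideal with $J^2=0$ need not be regular.

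The main new step is thus the passage from $J^2=0$ to regularity. It is made in Section \ref{sec:reg}, without idempotents or local systems, and it applies equally to the Jordan algebra of symmetric elements (Theorem \ref{jordan}). Section \ref{sec:su} gives a proof of the reduction to $J^2=0$ which is valid in every characteristic other than $2$, and completes the proof of Theorem \ref{rings}. Theorem \ref{main} is deduced in Section \ref{sec:lf}, where we use the existence theorem of \cite{BR}. The last section contains the proof of Theorem \ref{charp}.

\section{Preliminaries}

Products and commutators of subsets denote additive spans. For an inner ideal $I$ we put $I_1=I$ and $I_{j+1}=[I,I_j]$.

\begin{lem}\label{powers}
Let $I$ be an inner ideal of a Lie algebra $M$. The following hold for all $i,j\ge1$.

(1) $[I_i,I_j]\subseteq I_{i+j}$ and $I_{j+2}\subseteq I_j$.

(2) $[I_{j+1},M]\subseteq I_j$ and $[I_j,[I_j,M]]\subseteq I_{2j-1}$.

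(3) If $M$ is a subalgebra of a Lie algebra $K$ and $[K,K]\subseteq M$, then $[I_{j+2},K]\subseteq I_j$.
\end{lem}

\begin{proof}
(1) This follows from the Jacobi identity and $I_3\subseteq I$.

(2) We have $[I_{j+1},M]\subseteq[I,[I_j,M]]+[[I,M],I_j]$. The first summand lies in $I_j$, by definition if $j=1$ and by induction otherwise. The second lies in $I_j$ because $[I,M]$ normalizes $I$. The other inclusion now follows from (1).

(3) By (2), $[I_{j+2},K]\subseteq[I_{j+1},M]+[I,[I_{j+1},K]]\subseteq I_j+[I,[I_{j+1},K]]$. For $j=1$ use $[I_2,K]\subseteq[I,M]$, and for $j>1$ use induction.
\end{proof}

From here to the end of Section \ref{sec:su}, $A$ is an involution simple ring of characteristic not $2$, $K=\uu(A)$ and $L=[K,K]$. We recall some standard facts. Either $A$ is simple or $A=B\oplus B^*$ with $B$ simple. Hence $AcA\ne0$ for every $c\ne0$, and $AcA=A$ if in addition $c^*=\pm c$. If $Z\ne0$, then $A$ has an identity, $\dim_CZ=1$ and the non-zero elements of $Z$ are invertible. Let $\Omega$ be the algebraic closure of $C$. Then $A_\Omega=A\otimes_C\Omega$ is involution simple, with $\Omega$ in the role of $C$. For a subgroup $M$ of $A$ we write $M_\Omega$ for its $\Omega$-span. If $M$ is a $C$-subspace, then $M_\Omega\cap A=M$.

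\begin{thm}[Herstein {\cite[Chapters 1 and 2]{Her}}]\label{herstein}
Let $\dim_CA=\infty$. Then $\psu(A)$ is a simple Lie ring. If $A$ is simple, then $K$ generates $A$.
\end{thm}

\begin{lem}\label{xKx}
Let $\dim_CA=\infty$. If $x\in K$ and $x^2=0$, then $xKx=xLx=[x,[x,L]]$.
\end{lem}

\begin{proof}
First note that $K\cap[A,A]=L$. This is clear if $A=B\oplus B^*$. If $A$ is simple, then Theorem \ref{herstein} and the identity
\begin{equation}\label{cyc}
[ab,c]=[a,bc]+[b,ca]
\end{equation}
give $[A,A]=[K,A]$, and the skew part of $[K,A]$ is $[K,K]$.

Let $x\ne0$. Then $A=AxA$, so $K$ is spanned by the elements $k=bxc+c^*xb^*$. The element $k'=xcb+b^*c^*x$ is skew, $xk'x=0$, and $k-k'=[b,xc]+[c^*x,b^*]$ lies in $K\cap[A,A]=L$. Thus $xKx=xLx$. Finally, $[x,[x,l]]=-2xlx$.
\end{proof}

Next we fix notation for finitary algebras. Let $V$ be a $C$-space with a nondegenerate bilinear form $\Phi$ such that $\Phi(v,u)=\delta\Phi(u,v)$, where $\delta=\pm1$. Identify $u\otimes v$ with the operator $w\mapsto\Phi(v,w)u$. Then
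\[
(u\otimes v)(u'\otimes v')=\Phi(v,u')\,u\otimes v',\qquad (u\otimes v)^*=\delta\,v\otimes u.
\]
Put $\cF(V,\Phi)=V\otimes V$ and $u\wedge v=u\otimes v-v\otimes u$. When $C$ is algebraically closed, we say that $A$ is \emph{finitary} if it is of one of the following types.
\begin{itemize}
\item \emph{Orthogonal} or \emph{symplectic}: $A=\cF(V,\Phi)$ with $\delta=1$ or $\delta=-1$, respectively. Here we put $V_+=V_-=V$.
\item \emph{Linear}: $\delta=1$, $V=V_+\oplus V_-$ with $V_\pm$ totally isotropic, and $A=B\oplus B^*$ with $B=V_+\otimes V_-$.
\end{itemize}

\begin{thm}[{\cite[Chapter IV]{Jac}}]\label{socle}
Let $R$ be a simple $C$-algebra with an idempotent $e\ne0$ such that $eRe=Ce$. Then $R\cong V_+\otimes V_-$ for a pair of dual spaces over $C$. If $R$ has a $C$-linear involution, then $R\cong\cF(V,\Phi)$ as an algebra with involution, with $\Phi$ symmetric or alternating. The space $V$ is the unique irreducible $R$-module, and $\Phi$ is unique up to a scalar.
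\end{thm}

Let $R$ be a simple ring with centroid $C$. Let $R^1=R$ if $R$ has an identity, and $R^1=R\oplus C1$ otherwise. A \emph{generalized polynomial} is an element of the free product of $R^1$ and $C\langle t_1,t_2,\dots\rangle$ over $C$. If the $b_i$ run over a basis of $R^1$ containing $1$, then the words $b_0t_{i_1}b_1\cdots t_{i_n}b_n$ form a basis of this free product. We need Martindale's theorem and its version with involution.

\begin{thm}[{\cite[6.1.6 and 6.2.4]{BMM}}]\label{martindale}
Let $R$ be a simple ring whose centroid $C$ is algebraically closed of characteristic not $2$. Suppose that a non-zero generalized polynomial vanishes on $R$, or that $R$ has a $C$-linear involution and a non-zero generalized polynomial in the variables $t_i,t_i^*$ vanishes on $R$. Then $eRe=Ce$ for some idempotent $e\ne0$ of $R$.
\end{thm}

Put $R=A$ if $A$ is simple and $R=B$ if $A=B\oplus B^*$. Let $a\mapsto\bar a$ be the projection of $A$ onto $R$. An element $u\in K$ lies in $Z$ if and only if $\bar u$ is central.

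\begin{lem}\label{gpi}
Suppose that $C$ is algebraically closed and $A$ is not finitary. Let $M$ be $L$, $K$, or the space of symmetric elements of $A$. Then every non-zero homogeneous generalized polynomial $g$ of positive degree takes a non-central value on $\overline M$.
\end{lem}

\begin{proof}
The commutator of $g$ with a new variable is non-zero, so it is enough to find a non-zero value. Suppose that $A$ is simple. Substitute $r_i\pm r_i^*$ for $t_i$, or $[r_i-r_i^*,s_i-s_i^*]$ if $M=L$. Each basis word of $g$, with $t_i$ replaced by $r_i$ (respectively $r_is_i$), occurs in the result with its original coefficient. So the result is non-zero, and by Theorems \ref{martindale} and \ref{socle} it does not vanish on $A$. If $A=B\oplus B^*$, then $\overline M$ is $B$ or $[B,B]$, and we substitute $r_i$ or $[r_i,s_i]$ instead.
\end{proof}

The next lemma will bring the exceptional cases down from $\Omega$ to $C$.

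\begin{lem}\label{descent}
Suppose that $A_\Omega=\cF(V,\Phi)$. Let $J$ be a $C$-subspace of $A$ with $J_\Omega=v\wedge W$, where $0\ne v\in W$ and $\dim W\ge3$. Then $A=\cF(V_0,\Phi_0)$ and $J=v_0\wedge W_0$, where $V=V_0\otimes\Omega$, $W=W_0\otimes\Omega$, $\Omega v=\Omega v_0$, and $\Phi$ is proportional to the extension of $\Phi_0$.
\end{lem}

\begin{proof}
Take linearly independent $x,y\in J$. Then $xV\cap yV=\Omega v$, so
\[
(xA\cap yA)_\Omega=xA_\Omega\cap yA_\Omega=v\otimes V
\]
is a minimal right ideal of $A_\Omega$. Hence $xA\cap yA$ is a minimal right ideal of the simple ring $A$. It equals $eA$ for an idempotent $e$. Since $e$ has rank one on $V$, we have $eAe=Ce$. Theorem \ref{socle} gives $A=\cF(V_0,\Phi_0)$ and allows us to identify $V$ with $V_0\otimes\Omega$. Finally, the subspaces $\Omega v=xV\cap yV$ and $W=JV$ are defined over $C$.
\end{proof}

\section{Regular inner ideals and Jordan inner ideals}\label{sec:reg}

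In this section the dimension of $A$ is arbitrary. Fix $\varepsilon=\pm1$ and put $S=\{a\in A\mid a^*=\varepsilon a\}$. An additive subgroup $J$ of $S$ is a \emph{Jordan inner ideal} if $xSx\subseteq J$ for all $x\in J$. Let $J'$ be the sum of the spaces $xSx$, $x\in J$. It is a $C$-subspace contained in $J$, and by polarization
\[
xky+ykx\in J'\qquad(x,y\in J,\ k\in S).
\]
On the other hand, $S\cap JAJ$ is spanned by the elements $xay+\varepsilon ya^*x$ with $x,y\in J$ and $a\in A$. We are going to show that the inclusion $J'\subseteq S\cap JAJ$ is almost always an equality.

\begin{defn}
An element $x\in S$ is \emph{thin} if $xkxlx=xlxkx$ for all $k,l\in S$.
\end{defn}

For $x\in S$ let $A^{(x)}$ be the $x$-homotope of $A$, that is, the group $A$ with the associative product $(a,b)\mapsto axb$. Its commutator is $[a,b]_x=axb-bxa$. A direct check shows that $[k,h]_x\in S$ whenever $k\in S$ and $h^*=-\varepsilon h$. Therefore
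\begin{equation}\label{SA}
[S,A]_x\subseteq S+SxS.
\end{equation}
The proof of the following lemma is Herstein's argument on subrings which are Lie ideals \cite[Chapter 1]{Her}, carried out in the homotope.

\begin{lem}\label{generate}
If $x\in S$ is not thin, then $S$ generates the ring $A^{(x)}$.
\end{lem}

\begin{proof}
Let $D$ be the subring of $A^{(x)}$ generated by $S$. By \eqref{SA} and the Leibniz rule, $[D,A]_x\subseteq D$. Choose $k,l\in S$ such that $c=[k,l]_x$ satisfies $xcx\ne0$. For all $a,b\in A$ we have
\[
cxa=[k,lxa]_x-lx[k,a]_x\in D,
\]
and hence $bxcxa=cx(axb)-[cxa,b]_x\in D$. Since $(xcx)^*=-\varepsilon xcx$, we get $A=A(xcx)A\subseteq D$.
\end{proof}

\begin{prop}\label{key}
Let $J$ be a Jordan inner ideal and let $x,y\in J$. If $x$ is not thin, then $xay+\varepsilon ya^*x\in J'$ for all $a\in A$.
\end{prop}

\begin{proof}
We must show that the additive map
\[
\psi\colon A\to S/J',\qquad \psi(a)=xay+\varepsilon ya^*x+J',
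\]
is zero. Let $k,l\in S$. Since $xkx$ and $yly$ lie in $J$,
\begin{align*}
\psi(k)&=xky+ykx+J'=0,\\
\psi(kxl)&=(xkx)ly+yl(xkx)+J'=0,\\
\psi(kyl)&=xk(yly)+(yly)kx+J'=0.
\end{align*}
Applying \eqref{SA} to $x$ and to $y$, we obtain
\begin{equation}\label{trace1}
\psi(kxa)=\psi(axk),\quad\psi(kya)=\psi(ayk)\qquad(k\in S,\ a\in A).
\end{equation}
By \eqref{cyc}, the elements $b$ with $\psi([b,A]_x)=0$ form a subring of $A^{(x)}$. It contains $S$, so Lemma \ref{generate} gives
\begin{equation}\label{trace2}
\psi(axb)=\psi(bxa)\qquad(a,b\in A).
\end{equation}
Now use \eqref{trace2}, \eqref{trace1} and \eqref{trace2} in turn. For $a,b\in A$ and $k\in S$ we get
\[
\psi(axkyb)=\psi(kybxa)=\psi(bxayk)=\psi(aykxb).
\]
Thus $\psi$ vanishes on $AcA$, where $c=xky-ykx$. Note that $c^*=-\varepsilon c$. If $c\ne0$ for some $k\in S$, then $AcA=A$ and $\psi=0$.

Otherwise $xky=ykx$ for all $k\in S$. The elements $b$ with $xby=ybx$ form a subring of $A^{(x)}$, because for two such elements $xbxb'y=xbyb'x=ybxb'x$. By Lemma \ref{generate}, $xby=ybx$ for all $b\in A$. Given $a\in A$, put $k=\frac12(a+\varepsilon a^*)\in S$. Then
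\[
xay+\varepsilon ya^*x=2xky=xky+ykx\in J',
\]
as required.
\end{proof}

It remains to deal with thin elements.

\begin{lem}\label{thin}
Suppose that $C$ is algebraically closed and $A$ is finitary. Let $0\ne x\in S$. Then $x\in xSx$. If $x$ is thin, then $\bar x$ has rank one in the linear case. If $x$ is thin and $A=\cF(V,\Phi)$, then $x$ has rank one when $\varepsilon\delta=1$ and rank two when $\varepsilon\delta=-1$.
\end{lem}

\begin{proof}
Put $U=xV_+$ and $E=\{xk|_U\mid k\in S\}\subseteq\End U$. Then $x\in xSx$ if $E$ contains the identity, and $x$ is thin if and only if the elements of $E$ commute. Every endomorphism of $U$ has the form $xa|_U$ with $a\in A$. In the linear case $\overline S=B$, so $E=\End U$, and both claims follow.

Let $A=\cF(V,\Phi)$. The formula $\beta(xu,xv)=\Phi(xu,v)$ defines a nondegenerate form on $U$. It is symmetric if $\varepsilon\delta=1$ and alternating if $\varepsilon\delta=-1$. The $\beta$-adjoint of $xa|_U$ is $\varepsilon xa^*|_U$, so $E$ is the space of all $\beta$-self-adjoint operators. This space contains the identity. Its elements commute only if $\dim U=1$ in the symmetric case, and only if $\dim U=2$ in the alternating case.
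\end{proof}

For Artinian Jordan algebras the following result goes back to McCrimmon \cite{Mc}, who called the exceptions point spaces.

\begin{thm}\label{jordan}
Let $A$ be an involution simple ring of characteristic not $2$ and let $J$ be a Jordan inner ideal of $S$. Then
\[
S\cap JAJ=J'\subseteq J,
\]
unless $A=\cF(V,\Phi)$ with $\varepsilon\delta=-1$ and $J=v\wedge W$, where $0\ne v\in W$ and $\dim W\ge3$.
\end{thm}

\begin{proof}
Assume first that $C$ is algebraically closed and $J$ is a non-zero $C$-subspace. Suppose that some $x\in J$ is not thin, say $xkxlx\ne xlxkx$. Let $y\in J$ and $z=y+\lambda x$. Then $zkzlz-zlzkz$ is a polynomial in $\lambda$ with non-zero leading coefficient, so $z$ is not thin for some $\lambda\in C$. Hence $J$ is spanned by elements which are not thin, and Proposition \ref{key} gives $S\cap JAJ=J'$.

Suppose now that all elements of $J$ are thin. By Lemma \ref{gpi}, $A$ is finitary. By Lemma \ref{thin}, $J'=J$, and there are three cases.

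In the linear case $\overline J$ is a space of operators of rank at most one. So it is $u\otimes W$ or $W\otimes u$ for a vector $u$ and a subspace $W$. Thus $\overline JB\overline J\subseteq\overline J$, that is, $S\cap JAJ\subseteq J$.

If $A=\cF(V,\Phi)$ and $\varepsilon\delta=1$, then $J$ is a space of symmetric tensors of rank at most one. So $J=C(u\otimes u)$ and $JAJ=J$.

If $A=\cF(V,\Phi)$ and $\varepsilon\delta=-1$, then $J$ is a space of decomposable bivectors. Any two of the planes $xV$, $0\ne x\in J$, intersect non-trivially, since otherwise $J$ would contain an element of rank four. Hence these planes share a line or lie in a three-dimensional space. It follows that either $J=U\wedge U$ with $\dim U\le3$, or $J=v\wedge W$ as in the statement. In the former case $S\cap JAJ\subseteq S\cap(U\otimes U)=J$.

In general, $J_\Omega$ is a Jordan inner ideal of $S_\Omega$ and $(J_\Omega)'=(J')_\Omega$. If the equality holds for $J_\Omega$, then $S\cap JAJ\subseteq A\cap(J')_\Omega=J'$. Otherwise $J_\Omega=v\wedge W$, and $J_\Omega=(J')_\Omega$ by Lemma \ref{thin}. Then $J=J'$ is a $C$-subspace and Lemma \ref{descent} applies.
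\end{proof}

\section{Lie algebras of involution simple rings}\label{sec:su}

In this section we prove Theorem \ref{rings}. We assume that $\dim_CA=\infty$ and, until the final proof, that $C$ is algebraically closed.

Suppose that $A$ is finitary. Then $Z=0$. Put $p\diamond q=p\otimes q-\delta\,q\otimes p$, so that $\diamond$ is $\wedge$ in the orthogonal case. The space $K$ is spanned by the elements $p\diamond q$ with $p\in V_+$ and $q\in V_-$, and $L$ is spanned by those with $\Phi(p,q)=0$. For non-zero $p\in V_+$ and $q\in V_-$, we have $p\diamond q=0$ only if $A$ is orthogonal and $p,q$ are proportional. A non-zero symmetric or skew element of $A$ acts non-trivially on both $V_+$ and $V_-$. Every $k\in K$ annihilates $(kV)^\perp$ and satisfies
\begin{equation}\label{action}
[k,p\diamond q]=kp\diamond q+p\diamond kq.
\end{equation}
Given finitely many vectors, there are linearly independent $e\in V_-$ and $f\in V_+$ which are orthogonal to all of them and satisfy $\Phi(e,f)=1$. We call $(e,f)$ an \emph{auxiliary pair} for these vectors. If $p$ and $q$ are among them, then
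\begin{equation}\label{aux}
[p\diamond e,f\diamond q]=p\diamond q+\Phi(p,q)\,e\diamond f.
\end{equation}

The following lemma is a form of Herstein's simplicity theorem with a uniform bound on the length of commutators. The use of the derivation $d$ in its proof follows \cite{Her2}.

\begin{lem}\label{bounded}
Let $u\in K\setminus Z$. Put $M_0=Cu$ and $M_{j+1}=[M_j,K]$. Then $L\subseteq M_6$ if $A$ is finitary, and $L\subseteq M_2+M_3$ otherwise.
\end{lem}

\begin{proof}
Let $A$ be finitary. We claim that if $y\in M_j$, $p\in yV_+$, $q\in V_-$ and $\Phi(p,q)=0$, then $p\diamond q\in M_{j+2}$. Indeed, write $p=yr$ with $r\in V_+$ and take an auxiliary pair for $q$ and a basis of $yV$. By \eqref{action} and \eqref{aux}, $[[y,r\diamond e],f\diamond q]=p\diamond q$. The claim also holds with $V_+$ and $V_-$ interchanged.

Now let $0\ne p\in V_+$ and $q\in V_-$ be orthogonal. Choose $0\ne p_0\in uV_+$, and choose $q_0\in V_-$ orthogonal to $p_0$ and $p$ and outside their span. Then $q_0\in(p_0\diamond q_0)V_-$ and $p\in(q_0\diamond p)V_+$. The claim gives successively $p_0\diamond q_0\in M_2$, $q_0\diamond p\in M_4$ and $p\diamond q\in M_6$. Hence $L\subseteq M_6$.

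Suppose that $A$ is not finitary. Let $D$ be the associative subalgebra generated by $M_1+M_2$. We show that $D=A$. Let $v\in M_1$ and $d=\ad(v^2)$. For symmetric $h$ and skew $k$ we have
\[
d(h)=[v,vh+hv]\in M_2,\qquad d(k)=v[v,k]+[v,k]v\in D.
\]
So $d(A)\subseteq D$. For $s\in D$ and $a\in A$ it follows that $d(s)a=d(sa)-sd(a)\in D$, and similarly $a\,d(s)\in D$. Therefore $A\,d(s)d(s')A\subseteq D$ for all $s,s'\in D$.

Put $g_i=[\bar u,t_i]$ and take a basis of $R^1$ containing $1$ and $\bar u$. The generalized polynomial $[g_1^2,g_2][g_1^2,g_3]$ contains the word $\bar ut_1\bar ut_1\bar ut_2\bar ut_1\bar ut_1\bar ut_3$ with coefficient $1$. By Lemma \ref{gpi}, we can choose $v,s,s'\in M_1$ with $d(s)d(s')\ne0$. So $D$ contains a non-zero ideal of $A$. As $D^*=D$, we get $D=A$.

Put $\pi(a)=a-a^*$. By \eqref{cyc}, the elements $a$ with $\pi([a,A])\subseteq M_2+M_3$ form a subalgebra of $A$. It contains $M_1+M_2$, because $\pi([a,b])=[a,\pi(b)]$ for $a\in K$. So it equals $A$, and $L=\pi([K,K])\subseteq M_2+M_3$.
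\end{proof}

In the next two propositions $I$ is a proper inner ideal of the Lie $C$-algebra $L+Z$, and $Z\subseteq I$.

\begin{prop}\label{abelian}
One has $[I,I]\subseteq Z$.
\end{prop}

\begin{proof}
Suppose that $u\in I_{13}\setminus Z$. By Lemma \ref{powers}, the spaces $M_j$ of Lemma \ref{bounded} satisfy $M_j\subseteq I_{13-2j}\subseteq I$ for $j\le6$. So $L\subseteq I$, which is impossible. Hence $I_j\subseteq Z$ for all $j\ge13$.

Assume that $I_2\not\subseteq Z$. Take the largest $j$ with $I_j\not\subseteq Z$, and let $z\in I_j\setminus Z$. Since $j\ge2$, we have $[z,[z,L]]\subseteq I_{2j-1}\subseteq Z$. The polynomial $[\bar z,[\bar z,t]]$ contains $\bar zt\bar z$ with coefficient $-2$, so $A$ is finitary by Lemma \ref{gpi}. Let $r\in V_+$ and take an auxiliary pair for $r$ and a basis of $zV$. Then $r\diamond e\in L$ and $0=[z,[z,r\diamond e]]=z^2r\diamond e$. Applying this operator to $f$ gives $z^2r=0$. Thus $z^2=0$, and $zKz=0$ by Lemma \ref{xKx}. This contradicts Lemma \ref{thin}.
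\end{proof}

\begin{prop}\label{squarezero}
One of the following holds.

(1) $I=J\oplus Z$ for a subspace $J$ with $J^2=0$.

(2) $A$ is finitary orthogonal, $I=v\wedge v^\perp$ for a non-zero isotropic vector $v$, and $I=[I,[I,L]]$.
\end{prop}

\begin{proof}
Suppose first that $A$ is not finitary. For each $x\in I\setminus Z$ fix a linear functional $\varphi_x$ on $R^1$ with $\varphi_x(1)=0$ and $\varphi_x(\bar x)=1$, and put $\lambda_x=\frac12\varphi_x(\bar x^2)$. Let $x,y\in I\setminus Z$. By Proposition \ref{abelian}, the commutator of $[\bar x,[\bar x,t_1]]$ and $[\bar y,[\bar y,t_2]]$ takes central values on $\overline L$. By Lemma \ref{gpi}, it is zero. In particular, its part in which $t_1$ precedes $t_2$ is zero:
\[
(\bar x^2t_1-2\bar xt_1\bar x+t_1\bar x^2)(\bar y^2t_2-2\bar yt_2\bar y+t_2\bar y^2)=0.
\]
Applying the linear map $at_1bt_2c\mapsto\varphi_x(a)\varphi_y(c)b$, we obtain
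\begin{equation}\label{shift}
(\bar x-\lambda_x)(\bar y-\lambda_y)=0.
\end{equation}
In particular, $(\bar x-\lambda_x)^2=0$. If $R$ has no identity, this forces $\lambda_x=0$. If $R=A$ has an identity, then applying $*$ gives $(x+\lambda_x)^2=0$, and again $\lambda_x=0$. If $R=B$ has an identity, then $\overline Z=C1$. So in all cases there is $n_x\in x+Z$ with $\bar n_x=\bar x-\lambda_x$. By \eqref{shift}, both $n_xn_y$ and $(n_xn_y)^*=n_yn_x$ project to zero in $R$, so $n_xn_y=0$. The span $J$ of the $n_x$ satisfies (1).

Now let $A$ be finitary, so that $[I,I]=0$. Suppose that $xy\ne0$ for some $x,y\in I$. As $xy=yx$ is symmetric, there are $r\in V_+$ and $s\in V_-$ such that $v=xyr$ and $q=xys$ are non-zero. Take an auxiliary pair for $r$, $s$ and a basis of $xV+yV$. The elements
\[
[x,[y,r\diamond e]]=v\diamond e,\qquad[x,[y,f\diamond s]]=f\diamond q
\]
lie in $I$, so $v\diamond q+\Phi(v,q)\,e\diamond f=0$ by \eqref{aux}. Applying this operator to $f$, we find that $\Phi(v,q)=0$, and then $v\diamond q=0$. Hence $A$ is orthogonal and $v$ is isotropic.

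The same computation shows that $v\wedge e\in I$ for every $e$ orthogonal to $r$, $xV$ and $yV$. Choose such an $e$ with $\Phi(e,e)=1$, and put $c=v\wedge e$. Choose $v'$ with $\Phi(v,v')=1$ and $\Phi(e,v')=0$. Then $cv'=-e$ and $ce=v$, so
\begin{equation}\label{cliff}
[c,[c,v'\wedge w]]=-v\wedge w\qquad\text{for all }w\in\{v,e\}^\perp.
\end{equation}
Since $v^\perp=Ce\oplus\{v,e\}^\perp$, we get $v\wedge v^\perp\subseteq I$.

Conversely, let $z\in I$. Then $0=[z,v\wedge w]=zv\wedge w+v\wedge zw$ for all $w\in v^\perp$. Letting $w$ run over the infinite dimensional space $v^\perp\cap\ker z$, we see that $zv=0$. Hence $zv^\perp\subseteq Cv$. The vector $w_0=zv'$ is orthogonal to $v$ and $v'$. So the skew operator $z'=z+v\wedge w_0$ annihilates $v'$ and maps $v^\perp$ into $Cv$. Since $\Phi(z'w,v')=-\Phi(w,z'v')=0$ for all $w$, we have $z'=0$. Thus $I=v\wedge v^\perp$.

Finally, for any $w\in v^\perp$ there is $e\in\{v,w\}^\perp$ with $\Phi(e,e)=1$. Formula \eqref{cliff} for this $e$ shows that $v\wedge w\in[I,[I,L]]$.
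\end{proof}

\begin{proof}[Proof of Theorem \ref{rings}]
The field $C$ is now arbitrary. We first check that the listed groups are abelian, hence proper, inner ideals. If $J$ is regular, $x,y\in J$ and $k\in K$, then $[x,[y,k]]=-xky-ykx\in\uu(JAJ)\subseteq J$. If $J=v\wedge W$ with $W\ni v$ totally isotropic, then $J^2=0$ and $xKx\subseteq K\cap(xV\otimes xV)=Cx$ for $x\in J$. So $J$ is an inner ideal by polarization. If $v$ is isotropic, then each $y\in v\wedge v^\perp$ satisfies $yV\subseteq v^\perp$, $yv^\perp\subseteq Cv$ and $yv=0$. So $v\wedge v^\perp$ is abelian by \eqref{action}. For $k\in K$ and $w\in v^\perp$ we have $kv\in v^\perp$, and therefore
\[
[y,[k,v\wedge w]]=ykv\wedge w+kv\wedge yw+v\wedge ykw\in v\wedge v^\perp.
\]
The exceptional subspaces $J$ are not regular. Indeed, $J^2\ne0$ if $W=v^\perp$, and $\uu(JAJ)=W\wedge W\not\subseteq J$ in the other case.

Conversely, let $I\subseteq L+Z$ be the preimage of a proper inner ideal of $\psu(A)$. Then $N=[I,[I,L]]$ is a $C$-subspace contained in $I$, and $N_\Omega=[I_\Omega,[I_\Omega,L_\Omega]]$. So $I_\Omega$ is an inner ideal of $L_\Omega+Z_\Omega$. It is proper. Otherwise Theorem \ref{herstein} would give $N_\Omega+Z_\Omega=L_\Omega+Z_\Omega$, and so $L\subseteq N+Z\subseteq I$.

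Apply Proposition \ref{squarezero} to $I_\Omega$. In case (2) we have $I_\Omega=N_\Omega$, so $I=N$ is a $C$-subspace. It is exceptional by Lemma \ref{descent}.

In case (1), write $I_\Omega=\widetilde J\oplus Z_\Omega$ with $\widetilde J^2=0$, and put $J=I\cap\widetilde J$. We claim that $I=J\oplus Z$. We may assume that $Z=Cz_0\ne0$. Let $x\in I\setminus Z$. Then $x-\lambda z_0\in\widetilde J$ for some $\lambda\in\Omega$. From $(x-\lambda z_0)^2=0$ we get $[x^2,a]=2\lambda z_0[x,a]$ for all $a\in A$. As $x$ is not central and $z_0$ is invertible, $\lambda\in C$. This proves the claim.

The elements of $I\setminus J$ are invertible, so $J$ is the set of nilpotent elements of $I$. This gives the uniqueness of $J$. For $x\in J$, the space $xKx=[x,[x,L]]$ lies in $I$ by Lemma \ref{xKx} and has zero square, so it lies in $J$. Thus $J$ is a Jordan inner ideal of $K$, and $J'=[J,[J,L]]$. Now apply Theorem \ref{jordan} with $\varepsilon=-1$. Either $\uu(JAJ)=J'\subseteq J$, or $A$ is finitary orthogonal and $I=J=v\wedge W$ with $v\in W$ and $\dim W\ge3$. In the latter case $W=JV$ is totally isotropic, because $J^2=0$.
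\end{proof}

\begin{rem}
Characteristic $2$ has to be excluded. Let $B=V_+\otimes V_-$ over such a field, and let $x\in B$ have square zero and rank two. Then $(\ad x)^2=0$, so $Cx$ is an inner ideal of $[B,B]$, but $\dim xBx=4$.
\end{rem}

\section{Locally finite Lie algebras of characteristic zero}\label{sec:lf}

In this section $F$ has characteristic zero. We rely on two known results.

\begin{thm}[{\cite[Theorem 1.1]{BR}, \cite[1.1--1.6]{BBZ}}]\label{known}
Let $L$ be an infinite dimensional simple locally finite Lie algebra over an algebraically closed field of characteristic zero, and suppose that $L$ has a proper non-zero inner ideal. Then $L=\su(E)$ for an involution simple locally finite algebra $E$ generated by $L$. This enveloping algebra is unique up to an isomorphism which is the identity on $L$.
\end{thm}

The uniqueness is also a case of the Lie isomorphism theorems of \cite{BBCM}. The second result combines Kostrikin's descent lemma \cite{Ko} (see also \cite[Section 2.3]{Hen}) with \cite[Lemma 1.8]{Be2}.

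\begin{lem}\label{kostrikin}
Let $L$ be a Lie algebra of characteristic $0$ or $p\ge5$. Suppose that $(\ad x)^n=0$ for some $x\ne0$, where $n\le p-1$ in characteristic $p$. Then $(\ad y)^3=0$ for some $y\ne0$, and $(\ad y)^2L$ is an inner ideal.
\end{lem}

If $L$ is simple, it follows that $(\ad y)^2L$ or the line spanned by $y$ is a proper non-zero inner ideal.

\begin{lem}\label{poly}
Let $L$ be a simple Lie algebra over an algebraically closed field of characteristic zero. Suppose that $f(\ad x)L$ generates a proper subalgebra $H$ for some $x\ne0$ and some polynomial $f\ne0$. Then $L$ has a proper non-zero inner ideal.
\end{lem}

\begin{proof}
Let $N$ be the kernel of the representation $\rho\colon H\to\End(L/H)$. Then $[N,[N,L]]\subseteq[N,H]\subseteq N$. So we may assume that $N=0$. The derivation $\ad x$ preserves $H$ and induces an operator $X$ on $L/H$ with $f(X)=0$. The operator $\ad X$ on $\End(L/H)$ is algebraic, being a difference of commuting algebraic operators. Since $\rho([x,h])=[X,\rho(h)]$ and $\rho$ is injective, $g(\ad x)H=0$ for some $g\ne0$. Hence $(gf)(\ad x)=0$.

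If $\ad x$ is not nilpotent, let $y$ be an eigenvector for a non-zero eigenvalue. Then $\ad y$ shifts the finitely many generalized eigenspaces of $\ad x$, so it is nilpotent. In both cases Lemma \ref{kostrikin} applies.
\end{proof}

\begin{lem}[{cf.\ \cite[Section 2.2]{Hen}}]\label{centroid}
The centroid of a simple locally finite Lie algebra $L$ over any field is algebraic over that field.
\end{lem}

\begin{proof}
Let $\gamma$ be in the centroid and let $x\ne0$. By simplicity, $\gamma x=Tx$, where $T$ is a linear combination of products of operators $\ad a$, with all $a$ in a finite dimensional subalgebra $H$ containing $x$. As $\gamma$ commutes with $T$, we have $\gamma^nx=T^nx\in H$ for all $n$. So $g(\gamma)x=0$ for some polynomial $g\ne0$. Since the centroid is a field, $g(\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I$ be a proper inner ideal and let $0\ne x\in I$. The space $N=[I,[I,L]]$ satisfies $N\subseteq I$ and $[I,N]\subseteq N$. So it is a proper subalgebra containing $(\ad x)^2L$. This proves the second sentence of (1). In case (2) every element of $L$ is algebraic in $A$ and hence ad-algebraic. So the two cases exclude each other.

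Suppose that (1) fails. Let $\Gamma$ be the centroid of $L$ and let $\Omega$ be its algebraic closure. The Lie $\Omega$-algebra $L_\Omega=L\otimes_\Gamma\Omega$ is simple, locally finite and infinite dimensional. Each $f(\ad x)L$ is a $\Gamma$-subspace, so (1) also fails for $L_\Omega$. By Lemma \ref{poly} and Theorem \ref{known}, $L_\Omega=\su(E)$.

Let $U$ be the augmentation ideal of the universal enveloping algebra of $L$ over $\Gamma$, with the involution which is $-1$ on $L$. Then $E=(U\otimes_\Gamma\Omega)/P$ for a $*$-invariant ideal $P$. The Galois group of $\Omega/\Gamma$ acts on $U\otimes_\Gamma\Omega$ by semilinear automorphisms which commute with $*$ and preserve $L_\Omega$. So the quotient by any conjugate of $P$ has all the properties of $E$ listed in Theorem \ref{known}. By uniqueness, $P$ is Galois stable, and therefore $P=(P\cap U)\otimes_\Gamma\Omega$. Put $A=U/(P\cap U)$. Since $A\otimes_\Gamma\Omega=E$, the algebra $A$ is involution simple and locally finite over $\Gamma$, and $\su(A)=L$. By Lemma \ref{centroid}, $A$ is locally finite over $F$ as well.

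Now let $A$ be any involution simple locally finite $F$-algebra with $L=\su(A)$. The field $C$ embeds in $\Gamma$, so $\dim_CA=\infty$. We claim that
\begin{equation}\label{nocentre}
n+z\in L,\quad n^2=0,\quad z\in Z\qquad\text{imply}\qquad z=0.
\end{equation}
Otherwise $1+z^{-1}n\in[A,A]$. This element then lies in $[D,D]$ for a finite dimensional subalgebra $D$ containing $1$. Its trace in the regular representation of $D$ equals both $0$ and $\dim_FD$, a contradiction.

In particular, $L\cap Z=0$ and $L\cong\psu(A)$. Let $I$ be a proper inner ideal of $L$ which is not exceptional. By Theorem \ref{rings}, $I\oplus Z=J\oplus Z$ with $J$ regular. By \eqref{nocentre}, $I\subseteq J$, and so $I=J$. Conversely, regular and exceptional subspaces of $L$ are proper inner ideals by Theorem \ref{rings}.
\end{proof}

Corollary \ref{conj} follows, since over an algebraically closed field the centroid is $F$ by Lemma \ref{centroid}, and diagonal algebras belong to case (2) by \cite{BBZ}. We also obtain an existence criterion over an arbitrary field.

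\begin{cor}
Let $L$ be as in Theorem \ref{main}. Then $L$ has a proper non-zero inner ideal if and only if $L\cong\su(A)$, where $A$ is involution simple and locally finite and $\su(A)$ contains a non-zero nilpotent element of $A$.
\end{cor}

\begin{proof}
The elements of regular and exceptional subspaces have cube zero. The converse follows from Lemma \ref{kostrikin}.
\end{proof}

If $B$ is simple and locally semisimple, and $F$ is algebraically closed, then every proper inner ideal of $[B,B]$ equals $\cR\cL=\cR\cap\cL$ for a right ideal $\cR$ and a left ideal $\cL$ \cite[Corollary 4.16]{BR}. The next example shows that in general neither inclusion in \eqref{sandwich} can be made an equality.

\begin{example}
Let $D=F[\tau]/(\tau^2)$ and let $\rho\colon M_m(D)\to M_{2m}(F)$ be the natural representation. Let $B$ be the direct limit of the embeddings $M_m(D)\to M_{3m}(D)$, $a\mapsto\operatorname{diag}(a,\rho(a))$, starting from $B_0=M_4(D)$. The image of a non-zero matrix has an invertible entry, so the unital locally finite algebra $B$ is simple. Put $X=F\tau e_{13}+F\tau e_{24}\subseteq B_0$. Then $I=X+XBX$ is a regular inner ideal of $[B,B]$.

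Taking the upper left corner is a $B_0$-bimodule projection $B\to B_0$. It maps $I$ onto $X$ and $IBI$ to zero. Hence $IBI\ne I$ and $\tau e_{14}\notin I$. If $I=\cR\cL$, then $IBI=\cR(\cL B\cR)\cL=\cR B\cL=I$, which is false. If $I\subseteq\cR\cap\cL$, then $\tau e_{14}=(\tau e_{13})e_{34}=e_{12}(\tau e_{24})$ lies in $\cR\cap\cL\cap[B,B]$. So $I$ is neither of the form $\cR\cL$ nor of the form $\cR\cap\cL\cap[B,B]$.
\end{example}

\section{Locally finite Lie algebras of positive characteristic}\label{sec:p}

A Lie algebra $L$ is \emph{nondegenerate} if $(\ad x)^2\ne0$ for all $x\ne0$. It is \emph{locally nondegenerate} \cite{Hen} if every $x_0\ne0$ starts an infinite sequence of non-zero elements $x_{n+1}=[x_n,[x_n,s_n]]$ in which the $s_n$ belong to a finite subset of $L$.

\begin{thm}[{\cite[Theorem 1]{Hen}}]\label{hennig}
Let $L$ be an infinite dimensional simple locally finite Lie algebra over an algebraically closed field of characteristic $p>7$. Then $L\cong\psu(A)$ for an involution simple locally finite algebra $A$ if and only if $L$ is locally nondegenerate and $(\ad x)^{p-1}=0$ for some $x\ne0$.
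\end{thm}

\begin{prop}\label{locnil}
Let $I$ be a proper inner ideal of a simple locally finite Lie algebra $L$ over any field. Then $I$ generates a locally nilpotent subalgebra. If $L$ is locally nondegenerate, then $[I,I]=0$.
\end{prop}

\begin{proof}
Let $H$ be a finite dimensional subalgebra. Then $J=I\cap H$ is an inner ideal of $H$. By Lemma \ref{powers}, the chain $J_1\supseteq J_3\supseteq\cdots$ stabilizes at a subspace $P(H)$ with $[[P(H),H],H]\subseteq P(H)$. These subspaces increase with $H$, so their union $P$ is a subspace of $I$ with $[[P,L],L]\subseteq P$. As $L=[L,L]$, the space $P$ is an ideal, and so $P=0$. Hence $J_j=0$ for large $j$, which proves the first assertion.

Let $x_0\in[I,I]$ and $x_{n+1}=[x_n,[x_n,s_n]]$, where the $s_n$ lie in a finite set. Choose $H$ containing this set and such that $x_0\in J_2$. By Lemma \ref{powers}(2), $x_n\in J_{2^n+1}$, so $x_n=0$ for large $n$. If $L$ is locally nondegenerate, this forces $x_0=0$.
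\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
(1) Let $x\ne0$ lie in a proper inner ideal $I$. By Proposition \ref{locnil}, $(\ad x)^3L\subseteq[I,I]=0$, so Theorem \ref{hennig} applies. The converse follows from Theorem \ref{hennig} and Lemma \ref{kostrikin}.

(2) Put $O_0=F[t]/(t^p)$ and $O_{n+1}=O_n^{\otimes p}$. The Jacobson--Witt algebra $W_n=\Der O_n$ is simple. Embed it in $W_{n+1}$ by
\[
x\mapsto x\otimes1\otimes\dots\otimes1+\dots+1\otimes\dots\otimes1\otimes x.
\]
The union $L$ of the $W_n$ is simple and locally finite. Let $\mathfrak m_n$ be the maximal ideal of $O_n$. Since $[\mathfrak m_n^aW_n,\mathfrak m_n^bW_n]\subseteq\mathfrak m_n^{a+b-1}W_n$, the spaces $\mathfrak m_n^2W_n$ are inner ideals of the $W_n$. They form an increasing chain, so their union $I$ is an inner ideal of $L$. It contains $t^2\partial$ and does not contain $\partial=d/dt$.

We claim that $(\ad x)^{p-1}\ne0$ on $W_{n+1}$ for every non-zero $x\in W_n$. The subspace $O_n^{\otimes(p-1)}\otimes x$ of $W_{n+1}$ is invariant under $\ad x$, which acts on it as $x$ acts on the module $O_n^{\otimes(p-1)}$. This module contains a copy of $O_n$, so the claim holds if $x$ is not nilpotent on $O_n$. Otherwise choose $g\in O_n$ with $xg\ne0$ and $x^2g=0$. Then
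\[
x^{p-1}(g\otimes\dots\otimes g)=(p-1)!\,xg\otimes\dots\otimes xg\ne0,
\]
which proves the claim.

As $p\ge5$, we have $(\ad x)^3\ne0$ for all non-zero $x\in L$. Therefore $L$ is nondegenerate and has no non-zero abelian inner ideals. By Lemma \ref{centroid}, $L$ is infinite dimensional over its centroid. All inner ideals listed in Theorem \ref{rings} are abelian, so $L$ is not of the form $\psu(A)$.
\end{proof}

\end{document}
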